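# The coarsening exponent of a local mass transfer model with random initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the backward fast-diffusion equation on $\mathbb Z$ in which sites of mass zero are deleted. Let $\beta\in(-\infty,0)\cup(0,1)$, and let the initial masses be independent with mildly regular densities. We prove that almost surely the solution is unique and the mean size of the surviving particles is $t^{1/(1-\beta)}$, up to logarithmic factors, at all large times. In particular, every bounded initial datum coarsens with the predicted exponent after an arbitrarily small random perturbation.

## 1. Introduction

### 1.1 The problem

Fix $\beta\in(-\infty,0)\cup(0,1)$ and put
$$G(u)=\operatorname{sgn}(\beta)\,u^\beta,\qquad \gamma=\max(-\beta,0).$$
The function $G$ is increasing on $(0,\infty)$. A site $k\in\mathbb Z$ is *alive* if its mass $x_k$ is positive. Let $k^-$ and $k^+$ be the nearest living sites strictly to the left and right of $k$. The model is
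$$\dot x_k=\mathbf 1_{x_k>0}\,\bigl(2G(x_k)-G(x_{k^-})-G(x_{k^+})\bigr).\tag{1}$$
A *solution* is a family of nonnegative, locally absolutely continuous functions on $[0,\infty)$ for which $k^\pm$ always exist and (1) holds almost everywhere. For the data considered here, Lemma 3 shows that these are the mild solutions of [E].

For a finite interval $I$, let $M_I(t)$ be its mass and $n_I(t)$ its number of living sites. The mean particle size is measured by
$$\ell^-(t)=\liminf_I \frac{M_I(t)}{n_I(t)},\qquad \ell^+(t)=\limsup_I \frac{M_I(t)}{n_I(t)}.$$
Limits in $I$ are always over intervals $I\ni0$ with $|I|\to\infty$. The living-particle means of [E] lie between $\ell^-$ and $\ell^+$.

Scaling predicts $\ell^\pm(t)\approx t^{1/(1-\beta)}$. This cannot hold for all data, since many solutions become stationary. The question is whether it holds for typical data.

### 1.2 Previous results

The following account is based on [E] and on my recollection of the literature.

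- Kohn and Otto [KO] introduced a general method for time-averaged *upper* bounds on coarsening rates. It was applied to related ill-posed lattice equations in [EG, ES].
- For (1) with $\beta<0$, Helmers, Niethammer and Velázquez [HNV] proved existence and a weak upper bound, and showed that uniqueness can fail. They studied typical behaviour heuristically and numerically. For $\beta>0$ the upper bound is elementary.
- Eichenberg [E] constructed special solutions that attain the predicted rate, and others that freeze or grow arbitrarily slowly. He describes the problem of deciding which data obey some lower bound as completely open.
- In the linear case $\beta=1$, Lazar and Pemantle [LP] showed that independent exponential masses are invariant in law up to rescaling by $e^{2t}$.

For $\beta\neq1$, I know of no previous proof that independent random data coarsen indefinitely, at any rate.

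### 1.3 New results

**Hypothesis (H).** The masses $x_k(0)$ are independent, with densities $\rho_k$ vanishing outside a fixed interval $[a,b]\subset(0,\infty)$. There are $K<\infty$ and $\alpha\in(0,1]$ such that
$$\int_{\mathbb R}\ \sup_{0\le h\le r}\rho_k(u-h)\,du\le 1+Kr^\alpha\qquad(0<r\le1,\ k\in\mathbb Z).$$

This holds if the $\rho_k$ have uniformly bounded variation, or are uniformly Hölder continuous on $[a,b]$. They need not be equal. Put
$$L(t)=\Bigl(\frac t{\log t}\Bigr)^{\frac1{1-\beta}},\qquad U(t)=t^{\frac1{1-\beta}}(\log t)^{\frac\gamma{1+\gamma}}.$$

**Theorem 1.** *Assume (H). There are $c,C>0$, depending only on $\beta,a,b,\alpha,K$, such that almost surely the following hold.*

1. *Equation (1) has exactly one solution.*
2. *For all $t\ge3$,*
$$cL(t)\le \ell^-(t)\le\ell^+(t)\le CU(t).$$
*In particular,*
$$\lim_{t\to\infty}\frac{\log \ell^\pm(t)}{\log t}=\frac1{1-\beta}.$$
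3. *The mass is concentrated at this scale: for all $t\ge3$ and $0<\varepsilon\le1$,*
$$\limsup_I\frac1{M_I(t)}\sum_{k\in I}x_k(t)\,\mathbf 1\{x_k(t)\notin[\varepsilon L(t),\,C\varepsilon^{-\gamma}U(t)]\}\le C\varepsilon .$$

For example, take **any** bounded nonnegative sequence $\bar x$, any $\eta>0$, and independent $\xi_k$ uniform on $[1,2]$. Then Theorem 1 applies to $\bar x+\eta\xi$. Thus arbitrarily small noise in the initial data destroys every frozen or anomalously slow solution.

The main step is an estimate on finite rings $\mathbb Z_N$, whose configurations we identify with $N$-periodic ones.

**Theorem 2.** *Assume (H) on $\mathbb Z_N$, and let $n(t)$ be the number of living sites. With $C$ depending only on $\beta,a,b,\alpha,K$,*
$$\mathbb P\bigl(n(t)>CN/L(t)\bigr)\le e^{-N/L(t)}\qquad\text{for all }t\ge3,\ N\ge L(t).$$

### 1.4 Method

When the mean size is $\ell$, the flow expands a suitable phase-space volume at rate at least of order $\ell^{\beta-1}$ per particle. A law with bounded density therefore cannot stay long at one scale. The obstacle is that each death lowers the dimension, so many histories lead to the same state and the density might become very large.

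We use the final state and the death times as coordinates. The key observation is that **the Jacobian of these coordinates is monotone in the final state**. This gives a density bound that does not deteriorate with time. A separate stability estimate transfers the result from rings to every solution on $\mathbb Z$.

Reversing time and inserting particles is the construction of [E]. As I recall, [LP] combine time reversal with a Jacobian computation for $\beta=1$. Estimates like Lemma 3, and the use of large particles as screens, appear in [HNV, E]. All proofs below are self-contained.

## 2. Deterministic estimates

A *bond* is a pair of consecutive living sites. Along a bond $\{i,k\}$, site $k$ gains mass from $i$ at rate $G(x_k)-G(x_i)$. Let $e_I$ be the sum of $|G(x_k)-G(x_i)|$ over the at most two bonds with exactly one site in $I$. Then $|\dot M_I|\le e_I$.

If $\beta>0$ and $x_k(0)\le b$, the inequality $\dot x_k\le2x_k^\beta$ gives
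$$x_k(t)\le(b^{1-\beta}+2t)^{1/(1-\beta)}.\tag2$$

**Lemma 3.** *Let $x$ be a solution with data in $[a,b]^{\mathbb Z}$. Each site $k$ is alive exactly on an interval $[0,\tau_k)$, where $\tau_k\le\infty$. For each $T$ there are $m\in\mathbb N$ and $c,C>0$, depending only on $\beta,a,b,T$, such that on $[0,T]$:*

*(i) every interval of $m$ sites contains a site of mass at least $a/2$;*

*(ii) $x_k(t)\ge c\min(1,\tau_k-t)^{1/(1-\beta)}$ for $t<\tau_k$;*

*(iii) $x_k\le C$, $\ |x_k(t)-x_k(s)|\le C|t-s|^{1/(1+\gamma)}$, and $\int_0^Te_I\,dt\le C$ for every $I$.*

*Proof.* (i) For $\beta>0$, (2) bounds $e_I$, so $M_I\ge a|I|-C$. For $\beta<0$, put $\sigma=a/2$ and differentiate $\sum_{k\in I}(x_k-\sigma)_+$. A bond inside $I$ contributes
$$(\mathbf 1_{x_k>\sigma}-\mathbf 1_{x_i>\sigma})(G(x_k)-G(x_i))\ge0.$$
Each boundary bond contributes at least $-\sigma^{-\gamma}$. The sum is therefore at least $\sigma|I|-2T\sigma^{-\gamma}$. In both cases (i) follows for large $m$.

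(ii) Take $m$ from (i) for the time $T+1$, fix $k$, and set
$$\Psi=\min\{3^{-|I|}M_I:\ I\ni k\text{ an interval},\ |I|\le m\}.$$
This function is absolutely continuous, and $3^{-m}x_k\le\Psi\le x_k$.

Suppose $0<\Psi<3^{-m}a/2$. A minimizing interval $I$ then has $|I|<m$. By minimality, both sites adjacent to $I$ have mass at least $2M_I$. At almost every such time,
$$\dot\Psi=3^{-|I|}\dot M_I\le 2\cdot3^{-|I|}\bigl(G(M_I)-G(2M_I)\bigr)\le-c\Psi^\beta .$$
So once $\Psi<3^{-m}a/2$, the function $\Psi^{1-\beta}$ decreases at a fixed positive rate until it vanishes, and it cannot leave zero. This proves (ii) and, since $T$ is arbitrary, the existence of $\tau_k$.

(iii) By (2) and (ii),
$$\mathbf 1_{x_k>0}|G(x_k)|\le C\bigl(1+|\tau_k-t|^{-\gamma/(1+\gamma)}\bigr).\tag3$$
By (i), $e_I$ involves only sites within distance $m$ of the ends of $I$. Integrating (3) bounds $\int_s^te_I$ by $C|t-s|^{1/(1+\gamma)}$. Taking $I=\{k\}$ gives the other two claims. ∎

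We will use the variables $w_k=x_k^{1+\gamma}/(1+\gamma)$. For a living site, $\dot w_k=V_k(x)$, where
$$V_k=\begin{cases}2x_k^\beta-x_{k^-}^\beta-x_{k^+}^\beta,&\beta>0,\\[2pt] -2+x_k^\gamma\bigl(x_{k^-}^{-\gamma}+x_{k^+}^{-\gamma}\bigr),&\beta<0.\end{cases}\tag4$$

**Solutions on rings.** Between deaths, (1) is a smooth ODE that conserves the total mass $|x|=\sum_kx_k$. Each $V_k$ is bounded below in terms of $|x|$. Hence all masses have limits at the end of a finite maximal existence interval. Some limits vanish, but not all, and we restart with the survivors.

The resulting functions are absolutely continuous. For $\beta>0$ this is clear. For $\beta<0$, the integral $\int x_k^{-\gamma}dt$ is finite for a survivor $k$. The equation for $k$ then shows that it is finite for both neighbours, and so on around the ring. Thus ring solutions exist and are unique.

**Existence on $\mathbb Z$.** Given data in $[a,b]^{\mathbb Z}$, let $x^N$ be the $(2N+1)$-periodic solution with the same data on $[-N,N]$. By Lemma 3(iii), along a subsequence every $x_k^N$ converges locally uniformly and every $\tau_k^N$ converges to some $\tau_k\le\infty$.

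By (ii), the limit $x_k$ is positive exactly before $\tau_k$. By (i), the right sides of (1) converge for $t\notin\{\tau_j:j\in\mathbb Z\}$, and by (3) they are uniformly integrable. So the limit is a solution.

## 3. Death times as coordinates

In this section we work on a ring. For a nonempty set $S$ of sites, let $E_S\cong(0,\infty)^S$ be the set of configurations with living set $S$. Equip it with the measure
$$d\nu_S=\prod_{k\in S}dw_k=\prod_{k\in S}x_k^\gamma\,dx_k .$$
For $|S|\ge2$, the divergence $\mathcal D=\sum_k\partial V_k/\partial w_k$ and the speed $v_k=-V_k|_{x_k=0}$ at which site $k$ dies are
$$
\begin{aligned}
\beta>0:&\qquad \mathcal D=2\beta\sum_{k\in S}x_k^{\beta-1},&& v_k=x_{k^-}^\beta+x_{k^+}^\beta,\\
\beta<0:&\qquad \mathcal D=\gamma\sum_{k\in S}x_k^{-1}\bigl(x_{k^-}^{-\gamma}+x_{k^+}^{-\gamma}\bigr),&& v_k=2.
\end{aligned}
$$
For $|S|=1$ the flow is trivial and $\mathcal D=0$.

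In all cases, **$\mathcal D$ is nonincreasing and $v_k$ is nondecreasing in every living mass**. Two applications of the arithmetic-geometric mean inequality give, for $n=|S|\ge2$,
$$\mathcal D(x)\ge 2|\beta|\,n\Bigl(\prod_{k\in S}x_k\Bigr)^{(\beta-1)/n}\ge2|\beta|\,n\,(|x|/n)^{\beta-1}.\tag5$$

Let $B_s$ be the time-reversed flow on $E_S$. For two reversed trajectories $u,u'$, put $\Delta_k=G(u_k)-G(u_k')$. Since $G$ is increasing,
$$\frac d{ds}\sum_{k\in S}(u_k-u'_k)_+=-\sum_{k\in S}(\mathbf 1_{\Delta_k>0}-\mathbf 1_{\Delta_{k^+}>0})(\Delta_k-\Delta_{k^+})\le0.\tag6$$
Thus $B_s$ preserves the coordinatewise order. Comparison with constants shows that it is defined on all of $E_S$ for all $s\ge0$. By Liouville's formula, its Jacobian with respect to $\nu_S$ is $\exp(-\int_0^s\mathcal D)\le1$.

**Lemma 4.** *Let $|S|\ge2$ and $k\in S$.*

*(a) For each $z\in E_{S\setminus\{k\}}$ there is exactly one reversed trajectory $B_sz\in E_S$, $s>0$, that tends to $z$ as $s\downarrow0$. It is nondecreasing in $z$.*

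*(b) The map $(s,z)\mapsto B_sz$ is a $C^1$ injection. Its Jacobian with respect to $ds\,d\nu_{S\setminus\{k\}}$ and $d\nu_S$ is*
$$v_k(z)\exp\Bigl(-\int_0^s\mathcal D(B_rz)\,dr\Bigr).$$

*(c) The set of points of $E_S$ whose first death involves two or more sites is $\nu_S$-null.*

*Proof.* (a) Near $z$ we have $V_k\le-c<0$, so we can use $x_k$ as the independent variable:
$$\frac{dw_j}{dx_k}=\frac{x_k^\gamma V_j}{V_k}\quad(j\ne k),\qquad \frac{ds}{dx_k}=-\frac{x_k^\gamma}{V_k}.$$
By (4), the right sides and their derivatives in $(w_j)_{j\ne k}$ are continuous up to $x_k=0$. So there is a unique local solution, and it is $C^1$ in $z$. We continue it by the reversed flow. Monotonicity follows from (6).

(b) Injectivity follows from forward uniqueness. For small $\epsilon$, let $s_\epsilon(z)$ and $H_\epsilon(z)$ be the time and the point at which the local trajectory reaches $\{x_k=\epsilon\}$. Then $B_sz=B_{s-s_\epsilon(z)}H_\epsilon(z)$. This map is $C^1$, and Liouville's formula gives its Jacobian as
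$$|\det DH_\epsilon(z)|\ |V_k(H_\epsilon(z))|\ \exp\Bigl(-\int_{s_\epsilon(z)}^s\mathcal D(B_rz)\,dr\Bigr).$$
Here $DH_\epsilon$ is taken in the coordinates $(w_j)_{j\neq k}$, and it tends to the identity as $\epsilon\to0$. Letting $\epsilon\to0$ proves (b).

(c) Restrict to $|x|\le M$, and suppose the first death occurs by time $T$ and involves sites $i\ne j$. Since $\dot w\ge-C$, at some time in $\epsilon\mathbb Z\cap[0,T]$ the solution lies in
$$\{x\in E_S:\ |x|\le M,\ w_i\le C\epsilon,\ w_j\le C\epsilon\}.$$
This set has measure $O(\epsilon^2)$, and $B_s$ does not increase measure. There are $O(1/\epsilon)$ such times, so the initial points in question have measure $O(\epsilon)$ for every $\epsilon$. ∎

Fix an initial living set $S_0$ and a time $t>0$. Choose a nonempty $S\subset S_0$, **any** $z\in E_S$, and **any** $\tau\in(0,t)^{S_0\setminus S}$ with distinct entries. Run the reversed flow from $z$ at time $t$, inserting site $k$ at time $\tau_k$ by Lemma 4(a). This produces the unique solution $X_s=X_s(z,\tau)$, $0\le s\le t$, that starts in $E_{S_0}$, has death times $\tau$, and ends at $z$. Put
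$$J(z,\tau)=\exp\Bigl(-\int_0^t\mathcal D(X_s)\,ds\Bigr)\prod_{k\in S_0\setminus S}v_k(X_{\tau_k}).$$

**Proposition 5.** *For every measurable $F\ge0$,*
$$\int_{E_{S_0}}F\,d\nu_{S_0}=\sum_{\emptyset\ne S\subset S_0}\int_{E_S}\int_{(0,t)^{S_0\setminus S}}F(X_0(z,\tau))\,J(z,\tau)\,d\tau\,d\nu_S(z).\tag7$$
*For fixed $\tau$, both $X_0$ and $J$ are nondecreasing in $z$, and $|X_0|=|z|$.*

*Proof.* By Lemma 4, up to a null set, $E_{S_0}$ is the disjoint union of $B_t(E_{S_0})$ and the images of $(0,t)\times E_{S_0\setminus\{k\}}$ for $k\in S_0$. Changing variables on each piece and using induction on $|S_0|$ gives (7).

For fixed $\tau$, each $X_s$ is a composition of maps that preserve order and mass. The living set at each time does not depend on $z$. The monotonicity of $\mathcal D$ and $v_k$ therefore gives that of $J$. ∎

The first consequence is a density bound that is uniform in time.

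**Proposition 6.** *Suppose $x(0)$ has a probability density $f$ with respect to $\nu_{S_0}$, and $e^{\lambda|x|}f(x)$ is nondecreasing in each coordinate, for some $\lambda>0$. Then for every $t\ge0$ and $S$, the law of $x(t)$ restricted to $E_S$ has a density $f_{t,S}$ with respect to $\nu_S$, and*
$$f_{t,S}\le \mathbb P\bigl(x(t)\in E_S\bigr)\Bigl(\frac{\lambda^{1+\gamma}}{\Gamma(1+\gamma)}\Bigr)^{|S|}.$$

*Proof.* By (7), $f_{t,S}(z)=\int f(X_0)J\,d\tau$ for $t>0$. By Proposition 5, $e^{\lambda|z|}f_{t,S}(z)$ is nondecreasing in $z$. For $t=0$ this is the hypothesis. Hence, for every $z$,
$$\mathbb P(x(t)\in E_S)\ge\int_{u\ge0}f_{t,S}(z+u)\prod_{k\in S}(z_k+u_k)^\gamma\,du\ge f_{t,S}(z)\Bigl(\int_0^\infty e^{-\lambda u}u^\gamma\,du\Bigr)^{|S|}.\qquad∎$$

The second consequence limits how much the flow can expand.

**Proposition 7.** *Let $|S_0|=n$ and $h,\ell,\bar v>0$. Let $\Omega\subset E_{S_0}$ consist of the data with $|x|\le n\ell$ whose deaths up to time $h$ occur one at a time, with speeds $v_k\le\bar v$. Then*
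$$\int_\Omega\exp\Bigl(\int_0^h\mathcal D(x(s))\,ds\Bigr)d\nu_{S_0}\le e^n\bigl(\bar vh+\Gamma(1+\gamma)\ell^{1+\gamma}\bigr)^n.$$

*Proof.* Apply (7) with $t=h$. The exponential cancels the one in $J$, so the $\tau$-integral is at most $(\bar vh)^{n-|S|}$. Also
$$\nu_S\{|z|\le n\ell\}\le e^n\int e^{-|z|/\ell}\,d\nu_S=e^n\bigl(\Gamma(1+\gamma)\ell^{1+\gamma}\bigr)^{|S|}.\tag8$$
Sum over $S$ using the binomial theorem. ∎

## 4. Proof of Theorem 2

Fix $t\ge3$, write $L=L(t)$, and let $N\ge L$. Constants in this section do not depend on $t$ or $N$.

**Step 1: domination by a monotone law.** For $\mu\ge1$, define
$$\hat\rho_k(u)=\sup_{h\ge0}e^{-\mu h}\rho_k(u-h)\le\int_0^\infty\mu e^{-\mu r}\sup_{0\le h\le r}\rho_k(u-h)\,dr .$$
For $r>1$, the integral in (H) is at most $\lceil r\rceil(1+K)$. Hence $\int\hat\rho_k\le1+C\mu^{-\alpha}$. Choose $\mu\le t^C$ so that $\int\hat\rho_k\le1+1/L$.

Let $\hat{\mathbb P}$ be the product of the normalized $\hat\rho_k$, and let $\mathcal A=\{x(0)\in[a,b]^N\}$. Since $\rho_k\le\hat\rho_k$, every event $F$ satisfies
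$$\mathbb P(F)\le e^{N/L}\,\hat{\mathbb P}(F\cap\mathcal A).\tag9$$

The function $e^{\mu u}\hat\rho_k(u)$ is nondecreasing and vanishes for $u<a$. The function $e^{\gamma u/a}u^{-\gamma}$ is nondecreasing for $u\ge a$. So Proposition 6 applies to $\hat{\mathbb P}$ with $\lambda=\mu+\gamma/a\le t^C$. On $\mathcal A$, all death speeds up to time $t$ are at most some $\bar v\le t^C$. This follows from (2) if $\beta>0$ and is trivial if $\beta<0$.

**Step 2: halving the number of particles.** For a constant $A\ge1$ to be chosen, put
$$n_j=2^{-j}N,\qquad h_j=A\,2^{j(1-\beta)}\log t,\qquad s_j=h_1+\dots+h_j,\qquad s_0=0.$$
Let $j_*$ be the largest index with $s_{j_*}\le t$. Then $c_AL\le2^{j_*}\le L$, so $n_{j_*}\ge N/L\ge1$. For $1\le j\le j_*$, consider the event
$$F_j=\mathcal A\cap\{n(s_{j-1})\le2n_j,\ n(s_j)>n_j\}.$$
On $F_j$, more than $n_j\geq 1$ sites are alive throughout $[s_{j-1},s_j]$, and their mean mass is at most $b2^j$. By (5),
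$$\int_{s_{j-1}}^{s_j}\mathcal D\,ds\ge 2|\beta|b^{\beta-1}A\,n_j\log t.$$

Condition on the living set $S$ at time $s_{j-1}$, where $n_j<|S|\le2n_j$. Proposition 6 bounds the conditional density of $x(s_{j-1})$. Markov's inequality and Proposition 7, with $\ell=b2^j$ and $h=h_j\le t$, then bound the conditional probability of $F_j$ by
$$\Bigl[C\lambda^{1+\gamma}\bigl(\bar vt+(bL)^{1+\gamma}\bigr)\Bigr]^{|S|}\,t^{-2|\beta|b^{\beta-1}An_j}\le t^{(C'-2|\beta|b^{\beta-1}A)\,n_j}.$$
The constant $C'$ does not depend on $A$. Fix $A$ so large that $\hat{\mathbb P}(F_j)\le e^{-3n_j}$.

**Step 3: conclusion.** Suppose $\mathcal A$ holds and $n(t)>n_{j_*}$. There is a first $j\le j_*$ with $n(s_j)>n_j$. Since $n(0)=n_0$, we have $j\ge1$, and $F_j$ occurs. By (9),
$$\mathbb P(n(t)>n_{j_*})\le e^{N/L}\sum_{j=1}^{j_*}e^{-3n_j}\le2e^{-2N/L}\le e^{-N/L}.$$
Since $n_{j_*}\le CN/L$, the theorem follows. ∎

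## 5. From rings to the infinite lattice

Equation (1) is unstable, so we must rule out that distant data influence the solution. We show that this cannot happen when nearby deaths are, on average, separated in time.

Fix $T\ge1$, and take $m$ from Lemma 3 for the time $T+2$. Constants in this section may depend on $T$. For a solution $x$ with data in $[a,b]^{\mathbb Z}$, put
$$g_k=\min\Bigl(\{\tfrac12\}\cup\{|\tau_j-\tau_k|:\ 0<|j-k|\le2m,\ \ \tau_j,\tau_k\le T+2\}\Bigr),\qquad Q_k=\log\frac1{g_k}.$$

**Lemma 8.** *There is $K_0$ such that, under (H) on any ring with $N>4m$ sites,*
$$\mathbb P\Bigl(\sum_{k\in\mathbb Z_N}Q_k>K_0N\Bigr)\le e^{-N}.$$

*Proof.* Use (7) with $t=T+2$. Hypothesis (H) with $r=1$ gives $\rho_k\le1+K$, so the initial density with respect to $\nu_{\mathbb Z_N}$ is at most $C^N$. On its support the death speeds are bounded, so $J\le C^N$. By (8), on the event $\{x(T+2)\in E_S\}$, the death times $(\tau_k)_{k\notin S}$ have joint density at most $C^N$.

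With $\vartheta=1/(16m)$,
$$e^{\vartheta\sum_k Q_k}\le2^N\prod_{\{j,k\}}\max\bigl(1,|\tau_j-\tau_k|^{-2\vartheta}\bigr),$$
where the product is over pairs of sites outside $S$ at distance at most $2m$. Each variable occurs in at most $4m$ factors, and $4m\cdot2\vartheta=1/2$. Integrate out the variables one at a time. By Hölder's inequality, each integration contributes a bounded factor.

Summing over $S$ gives $\mathbb E\,e^{\vartheta\sum Q_k}\le C^N$. Markov's inequality finishes the proof. ∎

**Proposition 9.** *For each $K_0$ there is $N_0$ with the following property. Let $x,\tilde x$ be solutions with data in $[a,b]^{\mathbb Z}$ that agree initially on $[-N,N]$, where $N\ge N_0$. If $x$ satisfies $\sum_{|k|\le N}Q_k\le K_0N$, then*
$$|x_k(t)-\tilde x_k(t)|\le e^{-N}\qquad(|k|\le N/2,\ t\le T).$$

Nothing is assumed about the death times $\tilde\tau_k$ of $\tilde x$.

*Proof.* Write $\delta f=f(x)-f(\tilde x)$, $G_k=G(x_k)$ and $\chi_k=\mathbf 1_{x_k>0}$. The neighbours $k^\pm$ refer to $x$. Put
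$$r_k=g_k^q,\qquad \epsilon_k=g_k^{q'},$$
where first $q$ and then $q'$ are chosen large, independently of $N$. Since $g_k\le1/2$, any constant is bounded by a power of $1/g_k$. **Exponents $C$ in expressions $g_k^{\pm C}$ never depend on $q$ or $q'$.**

**Step 1: three types of sites.** At a time $t\le T$, call a site $k\in[-N,N]$

- *regular* if $t<\tau_k-r_k$,
- *critical* if $t\in W_k=[\tau_k-r_k,\tau_k+r_k)$,
- *gone* if $t\ge\tau_k+r_k$.

Suppose $k$ is critical at some time. Then $\tau_k\le T+1$, and $|\tau_j-\tau_k|\ge g_k$ for $0<|j-k|\le2m$. For $q\ge3$, the windows $W_j,W_k$ of two such sites within distance $2m$ have disjoint closures. Moreover, the neighbours $k^\pm$ do not change during $W_k$.

By Lemma 3, during $W_k$ these neighbours have masses in $[g_k^C,C]$, while $x_k\le Cr_k^{1/(1+\gamma)}$. For large $q$, (4) therefore gives
$$x_k<a/4,\qquad V_k(x)\le-g_k^C,\qquad w_k\ge g_k^C(\tau_k-t)\qquad(t\in W_k,\ t<\tau_k).\tag{10}$$

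For an interval $Z\subset[-N,N]$ and $t_1\le T$, say that the solutions are *close* on $Z\times[0,t_1]$ if $|\delta x_k|\le\epsilon_k$ there. For large $q'$, closeness and Lemma 3(ii) imply the following for $k\in Z$.

- If $k$ is gone, then $\tilde x_k=0$. Indeed, $\tilde x_k(\tau_k)\le\epsilon_k$ forces $\tilde\tau_k<\tau_k+r_k$.
- If $k$ is regular, then $\tilde x_k\ge x_k/2$, and so
$$|\delta G_k|\le Cx_k^{\beta-1}|\delta x_k|\le \frac{C\,|\delta x_k|}{\min(1,\tau_k-t)}.\tag{11}$$
- If $k$ is critical and $k^\pm\in Z$, then $k^\pm$ are regular and are also its neighbours in $\tilde x$. As in (10), $V_k(\tilde x)\le-g_k^C$ whenever $\tilde x_k>0$.

**Step 2: a local estimate.** We claim that there is $h_0\in(0,1]$ with the following property. Suppose the solutions are close on $Z\times[0,t_1]$, that $0\le t_1-t_0\le h_0$, and that $[k_0-R,k_0+R]\subset Z$ with $R\ge2m$. Put $\Sigma=\sum_{|k-k_0|\le R}Q_k$, so that $\Sigma\ge R$. Then
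$$|\delta x_{k_0}(t)|^{1+\gamma}\le e^{C\Sigma}\Bigl(\max_{k\in Z}|\delta x_k(t_0)|+R^{-cR}\Bigr)\qquad(t_0\le t\le t_1).\tag{12}$$

Call $k$ an *anchor* if $x_k(t_0)\ge a/2$. For small $h_0$, anchors keep mass at least $a/4$ until $t_1$. Those in $Z$ are therefore regular and satisfy $|\delta G_k|\le C|\delta x_k|$.

For $1\le l\le n:=\lfloor R/m\rfloor$, let $I_l$ be the set of sites strictly between the $l$-th anchor to the left of $k_0$ and the $l$-th anchor to its right. By Lemma 3(i), these anchors lie within distance $R$ of $k_0$.

*Regular sites.* For regular $i\in I_n$, set $y_i=x_i+x_k/2$ if $i=k^\pm$ for a critical site $k$, and $y_i=x_i$ otherwise. There is at most one such $k$, and it lies in every $I_l$ that contains $i$. The term $G_k$ cancels in $\dot y_i$. In both solutions,
$$\dot y_i=\sum_j\kappa_{ij}(G_i-G_j),$$
where $j$ runs over the nearest regular site on each side of $i$. Here $\kappa_{ij}=1-\chi_k/2$ if a critical site $k$ lies between $i$ and $j$, and $\kappa_{ij}=1$ otherwise. Writing $\bar I_l$ for $I_l$ together with its two bounding anchors, we get
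$$\frac d{dt}\sum_{i\in I_l\text{ regular}}|\delta y_i|\le4\sum_{i\in\bar I_l\text{ regular}}|\delta G_i|+\sum_{k\in I_l\text{ critical}}g_k^{-C_0}|\delta\chi_k|.\tag{13}$$

*Critical sites.* Put $\theta=1-\beta$ if $\beta>0$, and $\theta=\max(1,\gamma)/(1+\gamma)$ if $\beta<0$. Thus $\theta<1$. Let
$$\psi_k(t)=1+|\tau_k-t|^{-\theta}+|\tilde\tau_k-t|^{-\theta}.$$
We use the elementary inequality $|u^s-\tilde u^s|\le\max(u,\tilde u)^{s-1}|u-\tilde u|$ for $0<s\le1$. With Lemma 3(ii), it gives
$$|\delta x_k|\le C\psi_k|\delta w_k|.\tag{14}$$
After enlarging $C_0$, we also have, for critical $k\in I_n$,
$$\frac d{dt}|\delta w_k|\le g_k^{-C_0}\bigl(\psi_k|\delta w_k|+|\delta x_{k^-}|+|\delta x_{k^+}|\bigr)-g_k^{C_0}|\delta\chi_k|.\tag{15}$$
If $k$ is alive in exactly one solution, (15) follows from $V_k\le-g_k^C$. If it is alive in both, note that $V_k$ depends on $w_k$ through $w_k^\beta$ or $w_k^{\gamma/(1+\gamma)}$, and use the elementary inequality with the lower bound on $w_k$ in (10). If it is dead in both, there is nothing to prove.

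*A combined distance.* Define $d_k$ to be $|\delta y_k|$ at regular sites, $g_k^{-2C_0}|\delta w_k|$ at critical sites, and $0$ at gone sites. Put $Y_l=\sum_{k\in I_l}d_k$. The masses are bounded and $|\delta x_k|^{1+\gamma}\le(1+\gamma)|\delta w_k|$, so
$$|\delta x_{k_0}|^{1+\gamma}\le CY_1,\qquad Y_l\le e^{C\Sigma}\max_{k\in Z}|\delta x_k|.\tag{16}$$

Add (13) and the weighted inequalities (15). The terms containing $|\delta\chi_k|$ cancel. If a regular site $i$ is not a neighbour of a critical site, then $|\delta x_i|=d_i$. If $i=k^\pm$ with $k$ critical, then (11) and (14) give
$$|\delta G_i|\le g_k^{-C}|\delta x_i|,\qquad|\delta x_i|\le d_i+C\psi_kd_k.$$
So each remaining term involving such a pair $i,k$ is at most $\omega_k(d_i+d_k)$, where $\omega_k=g_k^{-C}\psi_k\mathbf 1_{W_k}$.

Fix $p>1$ with $p\theta<1$. Our last condition on $q$ is that
$$\|\omega_k\|_{L^p}\le g_k^{-C}r_k^{1/p-\theta}\le1.$$
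The two anchors bounding $I_l$, and any critical sites next to them, lie in $I_{l+1}$. Hence, for $l<n$ and between changes of type,
$$\dot Y_l\le A\,Y_l+\phi_l\,Y_{l+1},$$
where
$$A=C\sum_{k\in I_n}\Bigl(\omega_k+\frac{\mathbf 1_{k\text{ regular}}}{\min(1,\tau_k-t)}\Bigr),\qquad \phi_l=C\Bigl(1+{\sum_k}'\omega_k\Bigr).$$
The primed sum is over the sites of $I_n$ within distance $m$ of the two anchors bounding $I_l$. Since $\log(1/r_k)=qQ_k$, we have $\int_{t_0}^{t_1}A\le C\Sigma$. Also $\|\phi_l\|_{L^p(t_0,t_1)}\le C$.

When a site $k$ becomes critical, each $Y_l$ is multiplied by at most $g_k^{-C}$. When it becomes gone there is no jump, because $x_k=\tilde x_k=0$ at that time.

*Iteration.* Let $\mathcal E(t)$ be $\exp\int_{t_0}^tA$ times the factors $g_k^{-C}$ of all sites of $I_n$ that become critical in $(t_0,t]$. Then $1\le\mathcal E\le e^{C\Sigma}$, and $\hat Y_l=Y_l/\mathcal E$ satisfies
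$$\hat Y_l(t)\le Y_l(t_0)+\int_{t_0}^t\phi_l\,\hat Y_{l+1}\,ds.$$
By Hölder's inequality, the time-ordered integral of $\phi_1,\dots,\phi_l$ is at most $C^l(l!)^{-(1-1/p)}$. Iterating gives
$$\hat Y_1(t)\le\sum_{l<n}C^{l-1}Y_l(t_0)+\frac{C^{n-1}}{((n-1)!)^{1-1/p}}\sup_{[t_0,t_1]}Y_n .$$
Together with (16) and the boundedness of the masses, this proves (12).

**Step 3: propagating closeness.** Call a site of $[-N,N]$ *good* if $\sum_{k\in I}Q_k\le8K_0|I|$ for every interval $I\subset[-N,N]$ containing it. The other sites are covered by intervals violating this bound, and a minimal subcover has multiplicity at most two. So at most $N/4$ sites are not good. From here on, constants may also depend on $K_0$.

Suppose that $Z$ has good endpoints and that, for some $c_1>0$,
$$|\delta x_k|\le\zeta:=e^{-c_1N\sqrt{\log N}}\quad\text{on }Z\times[0,t_0].\tag{17}$$
Let $k\in Z$ be at distance $R\le N$ from the nearer endpoint. The interval $[k-R,k+R]$ contains that endpoint. Hence $\Sigma\le8K_0(2R+1)$ and $\epsilon_k\ge e^{-C(R+1)}$. In particular, the solutions are close up to time $t_0$ if $N$ is large.

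While closeness persists on $[t_0,t_0+h]$, it improves as follows.

- Choose $R_0\geq 2m$ large, independently of $N$ and $c_1$. For $R\ge R_0$ and large $N$, (12) gives $|\delta x_k|\le\epsilon_k/2$.
- Choose $h\le h_0$ small, independently of $N$ and $c_1$. For $R<R_0$ and large $N$, Lemma 3(iii) gives $|\delta x_k|\le\zeta+Ch^{1/(1+\gamma)}\le\epsilon_k/2$.

By continuity, closeness holds until $\min(t_0+h,T)$. Applying (12) once more, we obtain (17) up to that time, with a smaller $c_1$, at all sites with $R\ge N/\sqrt{\log N}$. Remove the other sites from $Z$, and move each endpoint inward to the next good site.

Start this procedure at $t_0=0$, with $Z$ bounded by the outermost good sites, and repeat it $\lceil T/h\rceil$ times. Each end loses at most $N/4+o(N)$ sites in total. For large $N$, the final interval contains $[-N/2,N/2]$ and the final bound is below $e^{-N}$. ∎

## 6. Proof of Theorem 1

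### Existence and uniqueness

Existence was proved in Section 2. Let $x^N$ be the periodic approximations defined there. By Lemma 8 and the Borel–Cantelli lemma, almost surely, for every integer $T$, the solutions $x^N$ satisfy the hypothesis of Proposition 9 for all large $N$, with a constant depending on $T$.

On this event, **every** solution $x$ with the given data satisfies
$$|x_k(t)-x_k^N(t)|\le e^{-N}\qquad(|k|\le N/2,\ t\le T)\tag{18}$$
for all large $N$. Thus $x=\lim x^N$, which proves part 1.

### The lower bound

By Theorem 2 and Borel–Cantelli, almost surely, for every integer $t\ge3$ and all large $N$, the configuration $x^N(t)$ has at most $CN/L(t)$ living sites per period.

If $|k|\le N/2$ and $x_k^N(t)=0$, then (18) and Lemma 3(ii) give $x_k(t+1)=0$ for large $N$. Take $N=2|I|$, and use that $n_I$ is nonincreasing in time. We obtain
$$\limsup_I\frac{n_I(t)}{|I|}\le\frac C{L(t)}\qquad\text{for all real }t\ge3.\tag{19}$$
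The constant is independent of $t$: the $T$-dependent constants of Section 5 affect only how large $N$ must be.

By Lemma 3(iii),
$$a|I|-C_t\le M_I(t)\le b|I|+C_t.\tag{20}$$
Hence $\ell^-(t)\ge cL(t)$.

Particles smaller than $\varepsilon L(t)$ carry mass at most $\varepsilon L(t)n_I(t)$ in $I$. By (19) and (20), this gives the half of part 3 that concerns small particles.

### The upper bound

It remains to prove that
$$\limsup_I\frac1{|I|}\sum_{k\in I}x_k(t)\,\mathbf 1\{x_k(t)>C\varepsilon^{-\gamma}U(t)\}\le C\varepsilon.\tag{21}$$
Indeed, (21) completes part 3. For a small fixed $\varepsilon$, it also shows with (20) that particles of size at most $CU(t)$ carry mass at least $a|I|/2$ when $I$ is large. Then $n_I(t)\ge c|I|/U(t)$, so $\ell^+(t)\le CU(t)$.

For $\beta>0$, (21) follows from (2). For $\beta<0$, a large particle grows quickly only by absorbing small ones, and (19) limits their supply. We now make this quantitative.

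Fix $t\ge3$, $0<\varepsilon\le1$, and an exponent $\eta$ with $\frac1{1+\gamma}<\eta<\frac1\gamma$. For $j\ge0$, put
$$t_j=2^{-j}t,\qquad\sigma_j=\varepsilon L(t)\,2^{-\eta j}.$$
Let $\sigma(s)=\sigma_j$ on $(t_{j+1},t_j]$, and define
$$H(s)=b+\sigma_0+2\int_0^s\sigma(r)^{-\gamma}\,dr .$$
Since $\eta\gamma<1$ and $tL(t)^{-\gamma}=U(t)$, we have $H(t)\le C\varepsilon^{-\gamma}U(t)$.

Let $\Phi(s)$ be the sum of $G(x_k)-G(x_i)$ over the bonds inside $I$ with $x_i\le\sigma(s)<x_k$. On $(t_{j+1},t_j)$,
$$\frac d{ds}\sum_{k\in I}\min(x_k,\sigma_j)\le-\Phi+e_I .$$
Integrating and summing over $j$ gives
$$\int_0^t\Phi\,ds\le\sum_{j\geq 0}\sigma_j\,n_I(t_{j+1})+C_t.$$

A site gains mass at rate at most $\sigma(s)^{-\gamma}=\dot H/2$ from each neighbour larger than $\sigma(s)$. Since $H\ge\sigma$, it follows that
$$\frac d{ds}\sum_{k\in I}(x_k-H)_+\le\Phi+e_I.$$
This sum vanishes at time $0$. Therefore
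$$\sum_{k\in I}(x_k(t)-H(t))_+\le\sum_{j\geq 0}\sigma_j\,n_I(t_{j+1})+C_t.$$

By (19) when $t_{j+1}\ge3$, and by $n_I\le|I|$ otherwise,
$$\limsup_I \frac{n_I(t_{j+1})}{|I|}\le \frac{C\,2^{j/(1+\gamma)}}{L(t)}.$$
Since $\sum_j\sigma_j<\infty$ and $n_I\le|I|$, the reverse Fatou lemma gives
$$\limsup_I\frac1{|I|}\sum_{k\in I}(x_k(t)-H(t))_+\le C\varepsilon\sum_{j\ge0}2^{-j(\eta-\frac1{1+\gamma})}\le C\varepsilon.$$
Finally, $u\,\mathbf 1_{u>2H}\le2(u-H)_+$. This proves (21) and Theorem 1. ∎

For identically distributed data, uniqueness makes the solution a measurable, shift-equivariant function of the data. The ergodic theorem and Lemma 3(iii) then give $\ell^\pm(t)=\mathbb E[x_0(0)]/\mathbb P(\tau_0>t)$ almost surely, for each $t$. So the survival probability of a single particle is
$$\mathbb P(\tau_0>t)=t^{-\frac1{1-\beta}+o(1)}.$$

## 7. What remains open

Theorem 1 determines the exponent exactly, but it leaves logarithmic gaps, and I do not know how to remove them. Proposition 6 spreads the law of each mass over a range that does not grow with the particle size $\ell$. If all masses lie within $1$ of $\ell$, Gronwall's inequality shows that none dies before time $c\,\ell^{1-\beta}\log\ell$. So a density bound of this kind cannot by itself improve the halving time in Section 4.

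I also do not prove convergence to a self-similar size distribution, and I do not treat $\beta=1$, where the expected growth is exponential.
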